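\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\t{\mathbf t}
\def\1{\mathbf 1}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\pa{\partial}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\T{\mathcal T}
\def\E{\mathcal E}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\Ai{\operatorname{Ai}}
\def\ath{\operatorname{artanh}}

\title{The Kontsevich matrix integral: convergence to every solution of the first Painlev\'e hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the tau function of every solution of the first Painlev\'e hierarchy, with arbitrary Stokes data and at arbitrary times, is a locally uniform limit of absolutely convergent Kontsevich integrals whose Miwa variables converge to those times. Bertola and Cafasso obtained such a limit for special tronqu\'ee solutions, with one higher time and along a subsequence of sizes $n$, after replacing the integral by a determinant. For their solutions and their determinants we also give explicit sources that work for all $n$ and all times, with error $\mathcal O(\exp(-cn^{3/(2N+1)}))$ for the $N$-th member of the hierarchy. Both results rest on an exact formula for the integral as a Fredholm determinant of Airy type.
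\end{abstract}

\tableofcontents

\section{Introduction and results}

Kontsevich's proof \cite{K} of the Witten conjecture is built on an integral over the space $H_n$ of Hermitian matrices. In the normalization of \cite{BC} it reads
\begin{equation}\label{Zn}
Z_n(x;Y)=\frac{\int_{H_n}\e^{\Tr(iM^3/3-YM^2+ixM)}\,\d M}{\int_{H_n}\e^{-\Tr YM^2}\,\d M},\qquad Y=\mathrm{diag}(y_1,\dots,y_n).
\end{equation}
Put $\omega=\e^{2\pi i/3}$ and
\[
h_\nu(y;x)=2\sqrt\pi\,(\omega^{-\nu}y)^{1/2}\,\e^{\frac23y^3}\Ai\big(\omega^\nu(y^2+x)\big),\qquad \nu=0,1,2.
\]
When all $\Re y_j>0$ the integrals converge absolutely, and (\cite{K}, \cite[(1.2)]{BC})
\begin{equation}\label{Wr}
Z_n(x;Y)=\e^{x\Tr Y}\,\frac{W[h_0(y_1;x),\dots,h_0(y_n;x)]}{\prod_{j<k}(y_j-y_k)} .
\end{equation}
Here $W$ is the Wronskian in $x$, the roots are principal, and coinciding eigenvalues are handled by continuity.

As a formal series for large $Y$, the function $\e^{-x^3/12}Z_n$ is the Witten--Kontsevich tau function at the Miwa times
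\[
t_1=x+\Tr Y^{-1},\qquad t_3=\tfrac23+\tfrac13\Tr Y^{-3},\qquad t_k=\tfrac1k\Tr Y^{-k}\quad(k=5,7,\dots).
\]
If the times beyond $t_{2N+1}$ vanish, this series formally solves the $N$-th member of the first Painlev\'e hierarchy. Bertola and Cafasso asked for the analytic meaning of this fact \cite[Question 1.8]{BC}: which sources give a limit as $n\to\infty$, which solutions are obtained, and for which times?

Their answer \cite[Theorem 1.9]{BC} takes the $y_j$ to be the zeros of a Pad\'e polynomial. These zeros surround the origin, so \eqref{Zn} diverges. It is replaced by a \emph{generalized Kontsevich integral}, namely the right side of \eqref{Wr} with $h_0(y_j;x)$ changed to $h_{\nu_j}(y_j;x)$ for suitable labels $\nu_j$. They prove convergence, at rate $\mathcal O(n^{-\infty})$, to one of finitely many tronqu\'ee solutions. The size $n$ is a multiple of $2N+1$, only $x$ and $t_{2N+1}$ vary, and the proof is for small $t_{2N+1}$. General $n$ and general times are left open there.

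The isomonodromic description was later extended to the Kontsevich--Penner model \cite{BR}. For scalar $Y$ the integral \eqref{Zn} is a cubic one-matrix model, whose double scaling limit gives tronqu\'ee solutions of Painlev\'e I \cite{BD}. General solutions have been studied in one-matrix models by means of resurgent transseries \cite{KRSST}, and Dubrovin \cite{Du} approximated arbitrary KdV tau functions by theta functions in the topology of formal series. We know of no earlier theorem giving convergence of \eqref{Zn} to solutions with general Stokes data.

\subsection{Results}

Throughout, $N\ge2$, $m=2N+1$, $t_1=x$ and $\t=(t_3,t_5,\dots,t_m)$. We set
\[
\vartheta(y)=\sum_{k=1,3,\dots,m}t_ky^k,\qquad \vartheta_0(y)=xy+\tfrac23y^3,\qquad \xi=\vartheta-\vartheta_0 .
\]
The polynomial $\xi$ does not depend on $x$. Let $\T$ be the universal cover of $\{\t:t_m\neq0\}$. Tau functions and branches of the Baker--Akhiezer function are recalled in Section \ref{secRHP}.

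\begin{theorem}\label{main}
Let $\tau(x;\t)$ be the tau function, in any normalization, of any solution of the $N$-th member of the first Painlev\'e hierarchy. Let $\phi$ be any branch of its Baker--Akhiezer function. There are diagonal $n\times n$ matrices $Y_n=Y_n(\t)$, $n\ge1$, with all eigenvalues in the open right half-plane, such that the following hold as $n\to\infty$, with $x_n=x-\Tr Y_n^{-1}$.

\noindent{\bf[1]} The eigenvalues tend to infinity and the Miwa times converge:
$\sum_{k=3,5,\dots}\frac1k\Tr (Y_n^{-k})\,y^k\to\xi(y)$.

\noindent{\bf[2]} The convergent integrals \eqref{Zn} satisfy
\[
\e^{-x_n^3/12}\,Z_n(x_n;Y_n)\longrightarrow\tau(x;\t).
\]
\noindent{\bf[3]} For $a>0$, wherever $\tau\ne0$,
\[
Z_{n+1}(x_n;Y_n\oplus a)\big/Z_n(x_n;Y_n)\longrightarrow\phi(a;x,\t).
\]
All limits are locally uniform in $x,y\in\C$, $\t\in\T$ and $a>0$.
\end{theorem}

Thus there is no restriction on the solution, the times or the size, and the matrix integral itself is used. Part [3] says that an additional eigenvalue still acts as a Miwa shift in the limit. The theorem also shows that convergence of the Miwa times does not by itself select a solution.

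\begin{remark}
The shift of $x$ keeps the first Miwa time equal to $x$, and it cannot in general be bounded. Indeed, $|\Re y^{-k}|\le k|y|^{1-k}\Re y^{-1}$ for odd $k$ and $\Re y>0$. Hence [1] forces $\Re\Tr Y_n^{-1}\to+\infty$ unless all coefficients of $\xi$ are purely imaginary.
\end{remark}

Theorem \ref{main} is an existence statement. Its proof gives no rate, and the matrices $Y_n(\t)$ are neither explicit nor continuous in $\t$. In the setting of \cite{BC} we obtain a quantitative result as well.

\paragraph{Explicit sources for the tronqu\'ee solutions.}
A \emph{straight tripod} is a union $\Sigma$ of three rays $\gamma_0,\gamma_1,\gamma_2$ from the origin with $|\arg(\omega^{-\nu}y)|<\pi/6$ on $\gamma_\nu$. Let $\Omega_\nu$ be the component of $\C\setminus(-\Sigma)$ containing $\gamma_\nu\setminus\{0\}$, and let
\[
\T_\Sigma=\{\t:\ \Re(t_my^m)>0\text{ on }\Sigma\setminus\{0\}\}.
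\]
Since $m\ge5$, every $\t$ with $t_m\ne0$ lies in some $\T_\Sigma$. The solutions of \cite[Problem 3.5]{BC} have Stokes multipliers equal to $1$ on the rays of such a tripod and $0$ elsewhere. Let
\[
P_r(z)=\sum_{k=0}^r\frac{(2r-k)!}{k!\,(r-k)!}(-z)^k,\qquad r=\lfloor n/m\rfloor .
\]
Let $\Y_n$ consist of the $rm$ roots of $P_r(2\xi(y))$ and $n-rm$ copies of $\e^n$. A point of $\Y_n$ lying in $\Omega_\nu$ receives the label $\nu$.

\begin{theorem}\label{explicit}
Let $\Sigma$ be a straight tripod.

\noindent{\bf[1]} On $\C\times\T_\Sigma$, the Fredholm determinant $\tau_\Sigma=D[\e^{-2\vartheta}]$ of \eqref{D} is the tau function of the solution with Stokes multipliers $1$ on the rays of $\Sigma$ and $0$ elsewhere.

\noindent{\bf[2]} On each compact subset of $\C\times\T_\Sigma$ there is $c>0$ such that the generalized Kontsevich integrals satisfy, for all large $n$,
\[
\e^{-x^3/12}Z_n(x;\Y_n)=\tau_\Sigma(x;\t)+\mathcal O\big(\exp(-c\,n^{3/(2N+1)})\big).
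\]
\end{theorem}

\paragraph{The method.}
Section \ref{secF} writes $Z_n$ as a Fredholm determinant in which the source enters only through a weight on a tripod. Theorem \ref{explicit} then reduces to an estimate of that weight. Section \ref{secA} proves Theorem \ref{main} in three steps. We bend the tripod and approximate the weight, which shows that generalized integrals are limits of convergent ones. We then let eigenvalues collide, which produces Wronskians of arbitrary Airy solutions. Finally we approximate any solution of the hierarchy by such Wronskians.

Several tools are borrowed. The Riemann--Hilbert description of $Z_n$ and the use of Pad\'e approximants come from \cite{BC}. The link between resolvents and Riemann--Hilbert problems is that of \cite{IIKS}; Darboux transformations of Airy kernel determinants appear in \cite{BC2,CGRT}. Lemma \ref{cone} adapts ideas from approximation by simple partial fractions with constrained poles \cite{Kor,Bo,BS}. Approximation by rational loops is in the spirit of \cite{SW}.

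\section{The Riemann--Hilbert problem and its tau function}\label{secRHP}

We work in the plane of $y=\sqrt\lambda$. Let $\Sigma$ be a finite union of smooth arcs from $0$ to $\infty$, disjoint except at $0$, which follow rays from the origin near $0$ and near $\infty$. Assume $\Sigma\cap(-\Sigma)=\{0\}$. Both $\Sigma$ and $-\Sigma$ are oriented outwards, with the $+$ side on the left. Let $w$ be a function on $\Sigma$, called the \emph{weight}.

\begin{problem}\label{RHP}
Find $\Phi=(\phi,\phi^\dagger)^T$, analytic in $\C\setminus(-\Sigma)$, such that:
\begin{itemize}
\item[--] its boundary values are continuous and satisfy
\begin{equation}\label{jump}
\Phi_+(y)-\Phi_-(y)=-i\,w(-y)\,\Phi(-y),\qquad y\in-\Sigma;
\end{equation}
\item[--] $\Phi(y)=\mathcal O(|y|^{1/2})$ as $y\to0$;
\item[--] at infinity it has an asymptotic expansion in integer powers of $y$, the same in all sectors, with $\phi=1+\alpha/y+\mathcal O(y^{-2})$ and $\phi^\dagger=y\phi+\mathcal O(y^{-1})$.
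\end{itemize}
\end{problem}

Our weights are analytic near each arc and exponentially small in a sector around it at infinity. So \eqref{jump} continues $\Phi$ across the arcs, and the estimates may be differentiated. By Liouville's theorem,
\begin{equation}\label{det}
\phi^\dagger(y)\phi(-y)-\phi(y)\phi^\dagger(-y)=2y,
\end{equation}
because the left side is odd, has no jump, and is $2y+\mathcal O(1)$.

For the Painlev\'e hierarchy, $\Sigma$ has one ray in each of the $m$ sectors where $\Re(t_my^m)>0$, and $w=\sigma_j\e^{-2\vartheta}$ on the $j$-th ray. The constants $\sigma_j$ are the Stokes multipliers. Up to their labelling and signs, Problem \ref{RHP} is the usual $2\times2$ problem \cite[Problem 2.1]{BC} for
\[
\Gamma(\lambda)=\frac1{\sqrt{2y}}\begin{pmatrix}\phi(y)&i\phi(-y)\\ i\phi^\dagger(y)&-\phi^\dagger(-y)\end{pmatrix},\qquad y=\sqrt\lambda .
\]
We use three standard facts of isomonodromy theory \cite{JMU,Mi,Be,FIKN}; see \cite[Section 2]{BC} for this hierarchy. Fix multipliers for which the problem is solvable at some $(x,\t)$.

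\begin{itemize}
\item[(F1)] There is a holomorphic function $\tau\not\equiv0$ on $\C\times\T$ such that the problem is solvable wherever $\tau\ne0$. There the solution is analytic in $(x,\t)$, its estimates are locally uniform, and
\begin{equation}\label{JMU}
\pa_{t_k}\ln\tau=-\tfrac12\,[y^{-k}]\Big({\phi^\dagger}'(y)\phi(-y)-\phi'(y)\phi^\dagger(-y)\Big),\qquad k=1,3,\dots,m.
\end{equation}
The bracket extracts a coefficient of the expansion at infinity. This is the Jimbo--Miwa--Ueno formula. It fixes $\tau$ up to a constant factor and gives $\pa_x\ln\tau=\alpha$.
\item[(F2)] The function $u=2\pa_x^2\ln\tau$ solves $\sum_{k=1}^N(2k+1)t_{2k+1}\mathcal L_k[u]+x=0$, where $\mathcal L_k$ are the Lenard polynomials, $\mathcal L_1=u/2$. Every solution arises in this way.
\item[(F3)] Where $\tau\ne0$ there is a matrix $\Psi(\lambda;x,\t)$, entire in $\lambda$ and with $\det\Psi=1$, such that in each sector
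\begin{equation}\label{Psi}
\Phi(y)=y^{1/2}\e^{\vartheta(y)}\Psi(y^2)\,\mathbf c .
\end{equation}
The vector $\mathbf c\neq0$ depends on the sector but not on $y,x,\t$.
\end{itemize}

A \emph{branch} of the Baker--Akhiezer function is the first entry of \eqref{Psi} on $y>0$, with the vector $\mathbf c$ of one chosen sector. It is the analytic continuation of $\phi$ from that sector.

\section{Kontsevich's integral as a Fredholm determinant}\label{secF}

A \emph{tripod} is the image of a straight tripod under an isotopy of odd diffeomorphisms of $\C$, starting from the identity and supported in a compact annulus about $0$. The arcs $\gamma_\nu$ and the domains $\Omega_\nu$ move with the isotopy. In this section a tripod $\Sigma$ is fixed.

\subsection{The bare solution and the determinant}

Define $h=h_\nu$ on $\Omega_\nu$, where the root is principal near infinity and is continued within $\Omega_\nu$. The identity $\sum_\nu\omega^\nu\Ai(\omega^\nu z)=0$ gives
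\begin{equation}\label{hjump}
h_+(y;x)-h_-(y;x)=-i\,\e^{\frac43y^3}h(-y;x),\qquad y\in-\Sigma .
\end{equation}
It is enough to check this far out on $-\gamma_2$, where the left side is $h_1-h_0$, and then to use $h_{\nu+1}(\omega y;x)=h_\nu(y;\omega x)$. The asymptotics of $\Ai$ give $\e^{xy}h=1-x^2/(4y)+\cdots$. Hence
\[
\Phi_0=\e^{xy}(h,-\pa_xh)^T
\]
solves Problem \ref{RHP} for the weight $\e^{-2\vartheta_0}$, with $\alpha=-x^2/4$.

To a solution with weight $w$ we attach the symmetric kernel
\[
K_w(y,z)=\frac{\phi^\dagger(y)\phi(z)-\phi(y)\phi^\dagger(z)}{y^2-z^2}.
\]
In each variable it satisfies \eqref{jump}. Its only pole is at $y=-z$, with residue $1$ by \eqref{det}. Moreover
\begin{equation}\label{Kbound}
|K_w(y,z)|\le \frac C{|y|+|z|}\le\frac{C}{\sqrt{|yz|}},\qquad y,z\in\Sigma .
\end{equation}
Indeed, the numerator is $\mathcal O(|y|+|z|)$, and $|y+z|\ge c(|y|+|z|)$ on $\Sigma\times\Sigma$. This proves the bound when $|y-z|\ge\delta|y|$. Otherwise apply the maximum principle in the disc $|z-y|\le2\delta|y|$, which misses $-\Sigma$ if $\delta$ is small.

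Let $w_0=\e^{-4y^3/3}$, and let $K_0$ be the kernel of $\Phi_0$ at $x=0$. On $\gamma_0$ it is the Airy kernel in the variable $y^2$, up to a gauge factor. Define
\begin{equation}\label{D}
D[w]=\sum_{k\ge0}\frac1{k!}\int_{\Sigma^k}\det\big[K_0(y_i,y_j)\big]_{i,j=1}^k\prod_{i=1}^k\frac{(w-w_0)(y_i)\,\d y_i}{2\pi},\qquad \|f\|=\int_\Sigma|f(y)|\frac{|\d y|}{|y|}.
\end{equation}
By \eqref{Kbound} and Hadamard's inequality, the $k$-th term is at most $k^{k/2}(C\|w-w_0\|)^k/k!$ in modulus. So \emph{$D$ is an entire function of $w-w_0$ in this norm, and is Lipschitz on bounded sets.} The weights below satisfy $w(0)=1$, so their distance from $w_0$ is finite.

\subsection{The dressing}

For a function $F$, let $\mathcal R[F]$ be the sum of its finite residues minus the coefficient of $\zeta^{-1}$ in its expansion at infinity.

\begin{lemma}\label{res}
Let $f,g$ be meromorphic off $-\Sigma$, with finitely many poles, none on $\pm\Sigma$. Suppose they are $\mathcal O(|y|^{1/2})$ at $0$, have expansions at infinity common to all sectors, and satisfy \eqref{jump} with weights $w_1,w_2$. Then
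\begin{align}
\frac1{2\pi}\int_\Sigma(w_1-w_2)fg\,\d\zeta&=\mathcal R\big[f(\zeta)g(-\zeta)\big],\label{resa}\\
\frac1{2\pi}\int_\Sigma w\,(fg'-f'g)\,\d\zeta&=\mathcal R\big[f'(\zeta)g(-\zeta)\big]\qquad\text{if }w_1=w_2=w.\label{resb}
\end{align}
\end{lemma}

\begin{proof}
By Cauchy's theorem, the jump of $F$ integrated over $\Sigma\cup(-\Sigma)$ is $2\pi i\,\mathcal R[F]$. For $F=f(\zeta)g(-\zeta)$, the contributions of $\Sigma$ and $-\Sigma$ are $-i\int_\Sigma w_2fg$ and $i\int_\Sigma w_1fg$. For $F=f'(\zeta)g(-\zeta)$ they are $-i\int_\Sigma wf'g$ and $-i\int_\Sigma(wf)'g=i\int_\Sigma wfg'$.
\end{proof}

For $a\notin-\Sigma$ put
\[
d_a(y)=\frac{a-y}{a+y}=\e^{-2\ath(y/a)}.
\]

\begin{proposition}\label{var}
Suppose Problem \ref{RHP} is solvable for the weight $w$.

\noindent{\bf[1]} We have $D[w]\ne0$ and $\delta\ln D[w]=\frac1{2\pi}\int_\Sigma K_w(y,y)\,\delta w(y)\,\d y$.

\noindent{\bf[2]} For $k$ odd and $\delta w=-2y^kw$, this variation equals the right side of \eqref{JMU}.

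\noindent{\bf[3]} Sato's formula holds exactly: $D[w\,d_a]=D[w]\,\phi(a)$ for $a\notin-\Sigma$.
\end{proposition}

\begin{proof}
{\bf[1]} Apply \eqref{resa} to $f=K_w(\cdot,z)$ and $g=K_0(y,\cdot)$, with $y,z\notin\pm\Sigma$ and $y\neq-z$. The poles are at $\zeta=-z$ and $\zeta=y$, and we get
\[
\frac1{2\pi}\int_\Sigma K_0(y,\zeta)\,(w-w_0)(\zeta)\,K_w(\zeta,z)\,\d\zeta=K_0(y,z)-K_w(y,z).
\]
This extends to $y,z\in\Sigma\setminus\{0\}$ by continuity. After multiplication by $\sqrt{|yz|}$ the kernels are bounded, and the measure $(w-w_0)\,\d\zeta/|\zeta|$ is finite. So classical Fredholm theory applies \cite{Sm}. The identity says that $K_w$ is the resolvent kernel. Hence $D[w]\ne0$, and $K_w$ is the first Fredholm minor divided by $D[w]$. Differentiating \eqref{D} gives the formula.

{\bf[2]} We have $K_w(y,y)=({\phi^\dagger}'\phi-\phi'\phi^\dagger)/(2y)$, so the variation is
\[
-\frac1{2\pi}\int_\Sigma y^{k-1}w\,({\phi^\dagger}'\phi-\phi'\phi^\dagger)\,\d y .
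\]
Apply \eqref{resb} to $(f,g)=(\phi^\dagger,y^{k-1}\phi)$ and to $(f,g)=(\phi,y^{k-1}\phi^\dagger)$. Half the difference of the two identities is the claim.

{\bf[3]} Suppose first that $a\notin\pm\Sigma$ and $\phi(a)\ne0$, and write $g=K_w(\cdot,a)$. Multiplication by $y+a$ turns the jump relation for $w$ into that for $wd_a$, and removes the pole of $g$. So, for a suitable constant $c$, the vector $(y+a)\,(g/\phi(a),\ \phi+cg)^T$ solves the problem for $wd_a$. Its kernel on the diagonal is
\[
K_{wd_a}(y,y)=\frac{(y+a)^2}{2y\,\phi(a)}\,(\phi'g-\phi g').
\]
Since $\pa_ad_a=2y/(y+a)^2$, part [1] and \eqref{resb} give
\[
\pa_a\ln D[wd_a]=\frac1{2\pi\phi(a)}\int_\Sigma w\,(\phi'g-\phi g')\,\d y=\frac{\phi'(a)}{\phi(a)}.
\]
In the last step the only pole is at $\zeta=a$, with residue $-\phi'(a)$. Thus $D[wd_a]$ is a constant multiple of $\phi(a)$ on each $\Omega_\nu$. As $a\to\infty$ along $\gamma_\nu$, we have $\|wd_a-w\|\to0$ and $\phi(a)\to1$. The constant is therefore $D[w]$.
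\end{proof}

A \emph{row} is a pair $(y,f)$, where $f(x)\not\equiv0$ solves $f''=(y^2+x)f$. For a list $\Y$ of rows $(y_j,f_j)$ with distinct $y_j^2$, put
\begin{equation}\label{calZ}
\Z(x;\Y)=\e^{-x^3/12+x\sum y_j}\,\frac{W[f_1,\dots,f_n]}{\prod_{j<k}(y_j-y_k)} .
\end{equation}

\begin{theorem}\label{fred}
Let $y_1,\dots,y_n\notin-\Sigma$ have distinct squares, and let $\Y$ consist of the rows $(y_j,h(y_j;\cdot))$. Then
\[
\Z(x;\Y)=D\Big[\e^{-2\vartheta_0}\prod_{j=1}^nd_{y_j}\Big],\qquad x\in\C .
\]
The formula extends by continuity to coinciding points. If all $y_j$ lie in $\Omega_0$ and in the right half-plane, with principal roots, the left side is $\e^{-x^3/12}Z_n(x;Y)$.
\end{theorem}

\begin{proof}
For $n=0$, Proposition \ref{var}[2] gives $\pa_x\ln D=-x^2/4$, and $D[w_0]=1$. So $D=\e^{-x^3/12}$.

Assume the formula for $\Y$. The functions $h(y_j;\cdot)$ are linearly independent, so $\Z(x;\Y)\ne0$ for generic $x$. For such $x$, let $\mathcal P$ be the monic differential operator of order $n$ in $x$ that annihilates them, and set
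\[
\phi(y)=\frac{\e^{xy}\,\mathcal Ph(y;x)}{\prod_j(y_j-y)},\qquad\phi^\dagger=y\phi-\pa_x\phi .
\]
The poles at the $y_j$ are removable. By \eqref{hjump} and the asymptotics of $h$, this pair solves Problem \ref{RHP} for the weight $\e^{-2\vartheta_0}\prod d_{y_j}$. Now $\mathcal Ph$ is a quotient of Wronskians, so $\phi(a)\Z(x;\Y)$ is \eqref{calZ} with the row $(a,h(a;\cdot))$ appended. Proposition \ref{var}[3] gives the formula for $n+1$ and generic $x$, hence for all $x$. The last assertion is \eqref{Wr}.
\end{proof}

\subsection{Pad\'e sources: proof of Theorem \ref{explicit}}

{\bf[1]} The function $\tau_\Sigma$ is holomorphic on the convex set $\C\times\T_\Sigma$. Take $\xi=ty^m$ and let $t\to0$ with fixed admissible argument. Then $\e^{-2\vartheta}-\e^{-2\vartheta_0}$, times any polynomial, tends to $0$ in $L^1\cap L^\infty(\Sigma)$. The problem is thus a small-norm perturbation of the bare one and is solvable, as in \cite[Proposition 3.6]{BC}. So (F1) applies. Where $\tau\ne0$, Proposition \ref{var} gives $\d\ln\tau_\Sigma=\d\ln\tau$. Hence $\tau_\Sigma$ is a nonzero constant multiple of $\tau$.

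{\bf[2]} Put $\rho_r(z)=P_r(z)/P_r(-z)$. We use two classical facts, also recalled in \cite[Section 3.4.2]{BC}. The zeros of $P_r$ satisfy $\Re z>0$ and $|z|>r/2$ \cite{SV}, and \cite{Pe}
\[
\e^{-z}-\rho_r(z)=\frac{(-1)^{r+1}z^{2r+1}}{r!\,P_r(-z)}\int_0^1\e^{-sz}s^r(1-s)^r\,\d s .
\]
The first fact gives $|\rho_r|\le1$ for $\Re z\ge0$. It also gives $|P_r(-z)|\ge2^{-r}(2r)!/r!$ for $|z|\le r/4$. Using $s(1-s)\le\frac14$ and $(2r)!\ge(2r/\e)^{2r}$, we obtain
\begin{equation}\label{pade}
|\e^{-z}-\rho_r(z)|\le|z|\,(\e/8)^{2r}\,\e^{r/4}\,2^{-r}\le|z|\,\e^{-r},\qquad|z|\le r/4 .
\end{equation}

Fix a compact subset of $\C\times\T_\Sigma$. Outside a fixed disc, $\Re\xi>0$ on $\Sigma$ and $\Re\xi<0$ on $-\Sigma$. The roots of $P_r(2\xi(y))$ tend to infinity and satisfy $\Re\xi>0$, so for large $n$ they avoid $-\Sigma$. Since $\xi$ is odd, Theorem \ref{fred} gives
\[
\e^{-x^3/12}Z_n(x;\Y_n)=D[w_n],\qquad w_n=\e^{-2\vartheta_0}\,\rho_r(2\xi)\,(d_{\e^n})^{n-rm}.
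\]
On $\Sigma$ we have $|\e^{-2\vartheta_0}|\le C\e^{-c|y|^3}$, and the last factor of $w_n$ is $1+\mathcal O(|y|\e^{-n})$. Where $|2\xi|\le r/4$ we use \eqref{pade}. Elsewhere on $\Sigma$ we have $|y|\ge c\,r^{1/m}$, and both $\rho_r(2\xi)$ and $\e^{-2\xi}$ have modulus at most $1$. Therefore
\[
\|w_n-\e^{-2\vartheta}\|=\mathcal O(\e^{-r})+\mathcal O(\e^{-c\,r^{3/m}}).
\]
The Lipschitz property of $D$ finishes the proof. \qed

\section{Approximation by convergent integrals: proof of Theorem \ref{main}}\label{secA}

Fix $R\ge1$. A \emph{configuration} is a list $\Y$ of rows with $|y_j|>R$ and distinct $y_j^2$. For $0<a<R$, let $\Y\cup a$ be the list with the row $(a,h_0(a;\cdot))$ appended, the root being positive. To $\Y$ and $s\in\C$ we attach the \emph{triple}
\[
\mathbf T(\Y,s)=\Big(\Z(x+s;\Y),\ \ \Z(x+s;\Y\cup a),\ \ sy+\sum_j\ath(y/y_j)\Big).
\]
Its entries are functions of $x\in\C$, $0<a<R$ and $|y|<R$, and we use the topology of locally uniform convergence.

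Let $\mathcal C_R$ be the closure of the set of triples that come from convergent integrals. These have $\Re y_j>0$, $|y_j|>R$, $f_j=h_0(y_j;\cdot)$ with principal roots, and arbitrary $s$. Repeated eigenvalues are allowed, by continuity. Our aim is to show that $(\tau,\tau\phi,\xi)\in\mathcal C_R$.

\subsection{Moving the eigenvalues to the right half-plane}

Start from the straight tripod with rays at angles $0$ and $\pm7\pi/12$, and consider the truncated sectors
\[
V_\pm=\{|y|>R,\ 0<\pm\arg y<5\pi/12\}.
\]
Then $V_\pm\subset\Omega_0$, $-V_-\subset\Omega_1$ and $-V_+\subset\Omega_2$. Move the tripod and these sets by an odd isotopy with compact support in $|y|>R$, and keep the same names for the images.

Let $X=\Sigma\cup\{|y|\le R\}$. Let $\mathcal X$ be the Banach space of continuous functions on $X\setminus\{0\}$ with finite norm $\|f\|_{\mathcal X}=\sup|f(y)|/|y|^3$. For $\pm b\notin X$ define, integrating within $X$,
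\[
\ell_b(y)=\int_0^y\frac{z^2\,\d z}{b(b^2-z^2)}=\ath\frac yb-\frac yb .
\]
Note that $\ell_{-b}=-\ell_b$ and $d_b=\e^{-2y/b-2\ell_b}$. The next lemma says that even $-\ell_b$ can be approximated by sums of the $\ell_a$ with positive integer coefficients.

\begin{lemma}\label{cone}
Let $V$ be $V_+$ or $V_-$, let $b\in V$, and let $\epsilon,\rho>0$. For either sign there are finitely many points $a_i\in V$, possibly repeated, with $|a_i|>\rho$ and $\|\pm\ell_b-\sum_i\ell_{a_i}\|_{\mathcal X}<\epsilon$.
\end{lemma}

The proof is in Appendix \ref{appA}. Call a row \emph{standard} if it is $(y,h_\nu(y;\cdot))$ for some $\nu$ and either determination of the root.

\begin{proposition}\label{standard}
If all rows of the configuration $\Y$ are standard, then $\mathbf T(\Y,0)\in\mathcal C_R$.
\end{proposition}

\begin{proof}
Let the $j$-th row have label $\nu_j$. Choose an initial point for it in the undeformed set $V_+$, $-V_-$ or $-V_+$, according as $\nu_j=0,1,2$. Join this point to $y_j$ by a smooth path in $|y|>R$. Choose the winding of the path so that the principal root of $\omega^{-\nu_j}y$ continues to the prescribed one. By general position, we may assume that the squares of the moving points stay distinct. An odd vector field supported near these points and their negatives extends the motion to an isotopy of the kind above.

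For the resulting tripod the rows of $\Y$ are $(y_j,h(y_j;\cdot))$. Also $(0,R)\subset\Omega_0$, and the root is positive there. With $s_0=\sum y_j^{-1}$, Theorem \ref{fred} gives
\[
\Z(x;\Y)=D[w],\qquad\Z(x;\Y\cup a)=D[wd_a],\qquad w=\exp\Big(-2\vartheta_0-2s_0y-2\sum_j\ell_{y_j}\Big).
\]
Each $\ell_{y_j}$ is $\pm\ell_b$ with $b\in V_+\cup V_-$. By Lemma \ref{cone} there are points $a_i\in V_+\cup V_-$, beyond the support of the isotopy, such that
\[
\Big\|\sum_j\ell_{y_j}-\sum_i\ell_{a_i}\Big\|_{\mathcal X}<\epsilon .
\]
They lie in the right half-plane and in $\Omega_0$, and their roots are principal. Let $Y=\mathrm{diag}(a_i)$ and $s=s_0-\Tr Y^{-1}$. By Theorem \ref{fred} on the same tripod,
\[
\Z(x+s;Y)=D[\tilde w],\qquad\Z(x+s;Y\cup a)=D[\tilde wd_a],\qquad\tilde w=\exp\Big(-2\vartheta_0-2s_0y-2\sum_i\ell_{a_i}\Big).
\]
On $\Sigma$ we have $|\tilde w-w|\le|w|(\e^{2\epsilon|y|^3}-1)$ and $|w|\le C\e^{-c|y|^3}$, locally uniformly in $x$. Hence $\|\tilde w-w\|\to0$ as $\epsilon\to0$, and likewise after multiplication by $d_a$. So the first two entries of $\mathbf T(Y,s)$ converge to those of $\mathbf T(\Y,0)$. The third entries differ by at most $\epsilon R^3$.
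\end{proof}

Letting standard rows collide gives the following extension, proved in Appendix \ref{appB}.

\begin{proposition}\label{all}
For every configuration $\Y$ we have $\mathbf T(\Y,0)\in\mathcal C_R$.
\end{proposition}

\subsection{Arbitrary Stokes data}

\begin{proposition}\label{stokes}
Let $\tau$ and $\phi$ be as in Theorem \ref{main}, and fix $\t$ with $\tau(\cdot\,;\t)\not\equiv0$. Then $\tau\phi$ extends to an entire function of $x$, and $(\tau,\tau\phi,\xi)\in\mathcal C_R$.
\end{proposition}

\begin{proof}
Take a large closed disc in the $x$-plane whose boundary contains no zero of $\tau$. Remove small open discs around the zeros inside it, and call the remaining set $Q$. We construct a configuration depending on a large parameter $L$, but not on $x$. All estimates are uniform for $x\in Q$.

\emph{Step 1: comparison with the bare solution.}
Multiply $\Psi$ on the right by a constant unimodular matrix so that the chosen branch is
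\[
\phi(a)=a^{1/2}\e^{\vartheta(a)}\Psi_{11}(a^2).
\]
The bare solution $\Phi_0$, on a straight tripod, also has the form \eqref{Psi}, with $\vartheta_0$ and a unimodular matrix $\Psi_0$. The columns of $\Psi_0$ are $(f,-\pa_xf)^T$, where $f=2\sqrt\pi\Ai(\lambda+x)$ in the first column and $f$ is another Airy solution in the second. Put
\[
\E(\lambda)=\big(\Phi(y),\Phi(-y)\big)\big(\Phi_0(y),\Phi_0(-y)\big)^{-1},\qquad\lambda=y^2 .
\]
The right side is even in $y$. So $\E$ is analytic off finitely many rays, and on these rays $\E_+\E_-^{-1}=\1+\mathcal O(\e^{-c|\lambda|^{3/2}})$ as $\lambda\to\infty$. By \eqref{det} and the normalization at infinity,
\begin{equation}\label{Einf}
\E=\begin{pmatrix}1+\mathcal O(\lambda^{-1})&(\alpha+x^2/4)\lambda^{-1}+\mathcal O(\lambda^{-2})\\ \mathcal O(1)&1+\mathcal O(\lambda^{-1})\end{pmatrix}.
\end{equation}
By \eqref{Psi}, $\E=\Psi G\Psi_0^{-1}$, where in each sector $G=C_1\,\mathrm{diag}(\e^{\xi},\e^{-\xi})\,C_2$ with constant matrices $C_1,C_2$. Thus $\det G=1$, and \emph{$G$ does not depend on $x$.}

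\emph{Step 2: rational approximation.}
Let $L>4R^2$ be large. We claim that there are a matrix polynomial $B$ and a polynomial $q=(\lambda-2R^2)^p$, $p\ge1$, both independent of $x$, such that $\tilde G=B/q$ satisfies
\begin{equation}\label{runge}
|\Psi G\tilde G^{-1}\Psi^{-1}-\1|<\e^{-L}\ \text{ on }|\lambda|=L,\qquad|\tilde G-\1|<1/L\ \text{ on }|\lambda|\le R^2 .
\end{equation}
At a point where the circle meets a ray, let $J=G_+G_-^{-1}$. There $\Psi(J-\1)\Psi^{-1}=\mathcal O(\e^{-cL^{3/2}})$, and by continuity the same bound holds on a short adjacent arc on the minus side. On that arc replace $G$ by $(\1+\chi(J-\1))G$, where $\chi$ rises continuously from $0$ to $1$ as the ray is approached. This gives a continuous matrix function on the circle which satisfies the first inequality in place of $\tilde G$.

Approximate it uniformly by Laurent polynomials. Then apply Runge's theorem on the union of the circle and the disc $|\lambda|\le R^2$, with target $\1$ on the disc and poles at $2R^2$ and $\infty$. This proves the claim. After a small perturbation of $B$, the zeros of $\det B$ are simple.

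By \eqref{runge}, $\det\tilde G$ is close to $1$ on the circle and on the small disc. So $\det B$ has exactly $2p$ zeros $\lambda_j$ in $|\lambda|<L$, and $|\lambda_j|>R^2$. Choose $v_j\ne0$ with $B(\lambda_j)v_j=0$.

\emph{Step 3: a polynomial dressing matrix.}
Seek $S(\lambda)$, tending to $\1$ at infinity, with jumps
\[
S_+=S_-\E_-\E_+^{-1}\ \text{ on the rays in }|\lambda|>L,\qquad S_{\rm in}=S_{\rm out}\Psi G\tilde G^{-1}\Psi^{-1}\ \text{ on }|\lambda|=L .
\]
The jump matrices are within $\mathcal O(\e^{-L/2})$ of $\1$ in $L^1\cap L^\infty$. By scaling, the norm of the Cauchy operator on this contour does not depend on $L$. The small-norm theorem \cite{De} therefore gives a solution. It satisfies $S=\1+\mathcal O(\e^{-L/2})$ on $|\lambda|\le R^2$, and the coefficient of $\lambda^{-1}$ at infinity is $\mathcal O(\e^{-L/2})$. Define
\[
T=qS\E\quad(|\lambda|>L),\qquad T=S\Psi B\Psi_0^{-1}\quad(|\lambda|<L).
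\]
This matrix has no jumps and grows polynomially, so it is a polynomial in $\lambda$. By \eqref{Einf}, $T_{11}$ is monic of degree $p$, $\det T$ is monic of degree $2p$, and
\[
T_{12}=\beta\lambda^{p-1}+\cdots,\qquad\beta=\alpha+x^2/4+o(1)\quad(L\to\infty).
\]
Since $T(\lambda_j)\Psi_0(\lambda_j)v_j=0$, we have $\det T=\prod_j(\lambda-\lambda_j)$.

\emph{Step 4: the Wronskian.}
Let $f_j(x)$ be the first entry of $\Psi_0(\lambda_j;x)v_j$, and let $y_j$ be a square root of $\lambda_j$. The rows $(y_j,f_j)$ form a configuration $\Y$. Write $W=W[f_1,\dots,f_{2p}]$, $T_{11}=\sum c_k\lambda^k$ and $T_{12}=\sum c'_k\lambda^k$. For $x\in Q$ consider the operator
\[
\mathcal P=\sum_k(c_k-c'_k\pa_x)(\pa_x^2-x)^k=\pa_x^{2p}-\beta\,\pa_x^{2p-1}+\cdots .
\]
If $f''=(\lambda+x)f$, then $\mathcal Pf=T_{11}(\lambda)f-T_{12}(\lambda)f'$. In particular $\mathcal Pf_j=0$, whence $W'=\beta W$ on $Q$. Since $W\not\equiv0$ and $\beta$ is bounded, $W$ has no zero on $Q$, and
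\begin{equation}\label{logder}
\pa_x\ln\big(\e^{-x^3/12}W\big)=\pa_x\ln\tau+o(1).
\end{equation}
Also $\mathcal Pf=W[f_1,\dots,f_{2p},f]/W$. Taking $f=h_0(a;\cdot)$ and using $T\Psi_0=qS\Psi\tilde G$, we find
\[
\frac{\Z(x;\Y\cup a)}{\Z(x;\Y)}=\frac{q(a^2)}{\prod_j(y_j-a)}\,a^{1/2}\e^{\vartheta_0(a)}(S\Psi\tilde G)_{11}(a^2).
\]
Let $\eta(y)=\sum_j\ath(y/y_j)$. For $|a|\le R$ we have $\prod_j(a^2-y_j^2)=\det T(a^2)=q(a^2)^2(1+o(1))$. So the first factor on the right is $\pm\e^{\eta(a)}(1+o(1))$, with a sign independent of $a$. Changing $y_1$ to $-y_1$ if necessary, we make the sign $+$. Thus
\begin{equation}\label{ratio}
\frac{\Z(x;\Y\cup a)}{\Z(x;\Y)}=\e^{\eta(a)}\big(\e^{-\xi(a)}\phi(a)+o(1)\big).
\end{equation}

\emph{Step 5: the Miwa times.}
Write $\mathbf T(\Y,0)=(F_0,F_1,\eta)$. Take $|b|>R$ with $b^2\ne y_j^2$, and append two rows at $b$ and $b+\epsilon$ whose functions stay independent as $\epsilon\to0$. The Vandermonde factor is a constant and can be absorbed in $f_1$. In the limit, identity \eqref{factor} of Appendix \ref{appB} turns the triple into
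\[
\Big(c\,\e^{2bx}F_0,\ \ -c\,\e^{2bx+2\ath(a/b)}F_1,\ \ \eta+2\ath(y/b)\Big),
\]
with any constant $c\neq0$ that we choose. Do this at an even number of generic points $b_i$. By Proposition \ref{all}, $\mathcal C_R$ contains
\begin{equation}\label{newtriple}
\Big(c\,\e^{2x\sum b_i}F_0,\ \ c\,\e^{2x\sum b_i+\psi(a)}F_1,\ \ \eta+\psi\Big),\qquad\psi(y)=2\sum_i\ath(y/b_i).
\end{equation}
Since $\mathcal C_R$ is closed, this holds for any even number of points with $|b_i|>R$, repeated or not.

We choose the $b_i$ so that $|\eta+\psi-\xi|<1/L$ on $|y|\le R$ and $2\sum b_i=-\sum y_j$. This is possible for the following reason. The function $\xi-\eta$ is odd and analytic on a neighbourhood of the disc, so it is close to a finite sum of odd monomials $\gamma y^k$. For each monomial, take every root of $b^k=2\mathsf n/\gamma$ with a large even multiplicity $\mathsf n$. These roots contribute $2\mathsf n\ath(\gamma y^k/2\mathsf n)$ to $\psi$, which tends to $\gamma y^k$. Two further very distant points adjust $\sum b_i$ to any value.

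The first entry of \eqref{newtriple} is now a constant multiple of $\e^{-x^3/12}W$. Choose $c$ so that it equals $\tau$ at one point of $Q$. By \eqref{logder} and \eqref{ratio}, the triple \eqref{newtriple} tends to $(\tau,\tau\phi,\xi)$ as $L\to\infty$, uniformly for $x\in Q$. Its entries are entire in $x$, so by the maximum principle it converges on the whole disc. The disc was arbitrarily large, and the proposition follows.
\end{proof}

\subsection{End of the proof}

Exhaust $\T$ by compact sets $\T_R$, $R=2,3,\dots$. It suffices to find $n_R$ with the following property. For all $n\ge n_R$ and $\t\in\T_R$ there is an $n\times n$ source $Y$, with $\Re y_j>0$ and $|y_j|>R$, for which the errors in [1]--[3] are less than $1/R$ on
\[
|x|\le R,\qquad|y|\le R/2,\qquad1/R\le a\le R/2,
\]
with the further condition $|\tau|\ge1/R$ in [3]. One then lets $R$ grow slowly with $n$.

The functions $\xi$, $\tau$ and $\phi$ are uniformly continuous on compact subsets of their domains. So it is enough to obtain arbitrarily small errors at the points of a sufficiently fine finite net for $\T_R$. Since $\tau\not\equiv0$, we may choose the net among those $\t$ with $\tau(\cdot\,;\t)\not\equiv0$.

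At such a point, Proposition \ref{stokes} provides convergent integrals whose triples $\mathbf T(Y,s)$ tend to $(\tau,\tau\phi,\xi)$. The derivative of the third entry at $y=0$ is $s+\Tr Y^{-1}$, and $\xi'(0)=0$. Hence we may replace $s$ by $-\Tr Y^{-1}$ without changing the limit. This gives [1]--[3] with the required accuracy for a source $Y$ of some size.

Finally, append to $Y$ any fixed number of eigenvalues equal to $b$ and let $b\to+\infty$. By Theorem \ref{fred}, the triple $\mathbf T(Y,-\Tr Y^{-1})$ changes by $o(1)$. So every larger size is also attained. Take $n_R$ to be the largest of the sizes needed on the net. \qed

\appendix

\section{Proof of Lemma \ref{cone}}\label{appA}

The map $a\mapsto\ell_a$ is holomorphic from the connected set $V$ to $\mathcal X$, and
\[
\pa_a\ell_a(y)=-\frac{y^3}{a^2(a^2-y^2)} .
\]
Near infinity $V$ is a sector of opening $5\pi/12$. Let $U\subset V$ be the closed sector of opening $3\pi/8$ with the same bisector and with vertex at a distant point $a_0$ of that bisector, $|a_0|>\rho$. For $a\in U$ and $y\in X$ we have $|a^2-y^2|\ge c|a|^2$. Hence
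\begin{equation}\label{ell}
\|\ell_a\|_{\mathcal X}\le C|a|^{-3},\qquad\|\pa_a\ell_a\|_{\mathcal X}\le C|a|^{-4},\qquad a\in U,
\end{equation}
with $C$ independent of $a_0$.

\paragraph{Positive real coefficients.}
We claim that $\pm\ell_b$ lies in the closed convex cone generated by $\{\ell_a:a\in\pa U\}$. If not, the Hahn--Banach theorem gives a continuous real-linear functional $\Lambda$ on $\mathcal X$ that is nonnegative on the cone and has $\Lambda(\ell_b)\ne0$. The function $v(a)=\Lambda(\ell_a)$ is harmonic on $V$, nonnegative on $\pa U$, and $\mathcal O(|a|^{-3})$ in $U$. By the minimum principle $v\ge0$ in $U$. As $V$ is connected and $v(b)\ne0$, it follows that $v>0$ in the interior of $U$.

Let $\zeta$ be $a-a_0$, rotated so that the bisector becomes the positive axis. On the region $|\zeta|\ge1$, $|\arg\zeta|\le7\pi/40$, which lies in the interior of $U$, we have
\[
v\ge c\,\Re\zeta^{-20/7}
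\]
for some $c>0$. Indeed, this holds on the circular arc if $c$ is small, the right side vanishes on the two edges, and both sides tend to $0$ at infinity. Since $20/7<3$, this contradicts $v=\mathcal O(|a|^{-3})$. The claim follows.

\paragraph{Integer coefficients.}
Choose $\sum_{i=1}^kc_i\ell_{a_i}$ within $\epsilon/2$ of $\pm\ell_b$, with $c_i\ge0$ and with the points $a_i$ listed in order along $\pa U$. Put $C_0=0$, $C_i=c_1+\dots+c_i$ and $n_i=\lfloor C_i\rfloor-\lfloor C_{i-1}\rfloor\ge0$. Summation by parts gives
\[
\sum_{i=1}^k(c_i-n_i)\ell_{a_i}=\sum_{i<k}\{C_i\}(\ell_{a_i}-\ell_{a_{i+1}})+\{C_k\}\ell_{a_k},
\]
where braces denote fractional parts. By \eqref{ell} the norm of this sum is at most
\[
\int_{\pa U}C|a|^{-4}|\d a|+C|a_0|^{-3}=\mathcal O(|a_0|^{-3}),
\]
whatever $k$ and the $c_i$ are. It is less than $\epsilon/2$ if $a_0$ was taken far enough. Repeating $a_i$ exactly $n_i$ times proves the lemma. \qed

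\section{Proof of Proposition \ref{all}}\label{appB}

Let $H_b=\pa_x^2-x-b^2$. If $H_bf=H_bg=0$, the factorization rule for Wronskians gives
\begin{equation}\label{factor}
W[f,g,f_1,\dots,f_n]=W[f,g]\;W[H_bf_1,\dots,H_bf_n].
\end{equation}
For a row $(y_j,f_j)$ we have $H_bf_j=(y_j^2-b^2)f_j$. Also $H_bf'=f$ when $H_bf=0$.

Put $A_\nu(z)=\omega^\nu\Ai(\omega^\nu z)$ and $\kappa(y)=2\sqrt{\pi y}\,\e^{\frac23y^3}$. Then
\[
A_0+A_1+A_2=0,\qquad W[A_\nu,A_{\nu+1}]=\frac i{2\pi},\qquad\kappa(b)\kappa(-b)=\pm4\pi ib .
\]
For a solution $A$ of the Airy equation, write $\langle y,A\rangle$ for the row $(y,\pm\kappa(y)A(y^2+x))$. The standard rows are the $\langle y,A_\nu\rangle$, with both signs. Each limit below involves a standard row, so its overall sign can be chosen freely. We denote by $(y_j,f_j)$ the rows not involved in the limit; these may include the row at $a$.

\paragraph{Three colliding rows.}
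For $\mu\ne0,1$ take the standard rows
\[
\langle b+\mu\epsilon,A_0\rangle,\qquad\langle b+(\mu-1)\epsilon,A_1\rangle,\qquad\langle-b,A_2\rangle .
\]
Factor out the $\kappa$'s and replace the third function by the sum of all three. That sum is
\[
2b\epsilon\,A'(b^2+x)+\mathcal O(\epsilon^2),\qquad A=\mu A_0+(\mu-1)A_1=-(A_1+\mu A_2).
\]
By \eqref{factor}, the Wronskian in \eqref{calZ} is
\[
\pm4b^2\epsilon\prod_j(y_j^2-b^2)\;W[\kappa(b)A(b^2+x),f_1,\dots,f_n]+\mathcal O(\epsilon^2).
\]
The Vandermonde product is
\[
4b^2\epsilon\prod_j(y_j^2-b^2)\prod_j(b-y_j)\prod_{j<k}(y_j-y_k)+\mathcal O(\epsilon^2).
\]
In the exponential factor of \eqref{calZ} and in the third entry of the triple, the points $b,b,-b$ act as the single point $b$. So, as $\epsilon\to0$, the three rows act on the triple as the single row $\langle b,A_1+\mu A_2\rangle$. For $\mu=0,1$ that row is already standard. By Proposition \ref{standard} and induction on the number of nonstandard rows, $\mathcal C_R$ contains $\mathbf T(\Y,0)$ whenever each row of $\Y$ is standard or of this form.

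\paragraph{Two colliding rows.}
Append $\langle b,A_1+\mu A_2\rangle$ and $\langle-b-\epsilon,A_0\rangle$ at a new point $b$, and let $\epsilon\to0$. The third entry of the triple is unchanged in the limit. By \eqref{factor} the first two entries are multiplied by
\[
\pm\frac{\kappa(b)\kappa(-b)}{2b}\,W[A_1+\mu A_2,A_0]=\pm(1-\mu),
\]
which is an arbitrary constant.

Every solution of the Airy equation is a multiple of $A_2$ or of some $A_1+\mu A_2$. Rescaling a row multiplies the first two entries of the triple by a constant. Hence all configurations are covered. \qed

\end{document}
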